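\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\LL{{\mathfrak L}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\ep{\varepsilon}
\newcommand{\stm}[2]{\vskip4mm\noindent{\bf #1.} {\it #2}\vskip3mm}
\newcommand{\prf}{\noindent{\bf Proof.} }

\begin{document}

\title[Linnik's problem without moment assumptions]{CRAM\'ER'S THEOREM
FOR REGULARIZED DISTRIBUTIONS:\\ LINNIK'S PROBLEM WITHOUT MOMENT
ASSUMPTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all symmetric distributions with a Gaussian component, and
all symmetric lattice distributions, whose components are all infinitely
divisible (the class $I_0$). No condition is imposed on the tails.
Without symmetry, membership in $I_0$ is shown to depend on Diophantine
properties of the Poisson spectrum.
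\end{abstract}

\maketitle

\section{{\bf Introduction}}

If a sum $X+Y$ of independent random variables has distribution $P$, the
distributions of $X$ and $Y$ are called components of $P$. By Cram\'er's
theorem [Cr], the components of a normal law are normal. Raikov proved
the analogous statement for the Poisson law, and Linnik for a convolution
of a normal and a Poisson law. In all three cases every component is
infinitely divisible. The distributions with this property form the class
$I_0$, whose description is the main problem of the arithmetic of
probability laws, cf. [L-O], [O].

Bobkov, Chistyakov and G\"otze [B-C-G1-2] studied the stability of
Cram\'er's theorem in relative entropy. It fails in general, but they
showed that it holds for {\it regularized} distributions, that is, for
the laws of
$$
X_\sigma = X + \sigma Z, \qquad \sigma>0,
$$
where $Z$ is standard normal and independent of $X$. Here we turn to the
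exact question behind such results: which regularized distributions obey
Cram\'er's theorem, in the sense that they belong to $I_0$? This is
Linnik's problem, which goes back to the late 1950s.

A random variable $S$ with an infinitely divisible law $P$ satisfies, for
purely imaginary $z$,
\begin{equation}\label{LK}
\log \E\, e^{zS} = \gamma z + \frac{\sigma^2 z^2}{2} +
\int \big(e^{zu} - 1 - zu\,1_{\{|u|\le 1\}}\big)\,d\nu(u),
\end{equation}
where $\nu$ is the L\'evy measure. Call a sequence of positive numbers a
{\it chain}, if the ratios of its consecutive terms are integers $\ge 2$.
Linnik's class $\LL$ consists of the laws \eqref{LK} for which $\nu$ is
concentrated on a set $\{\mu_k\}\cup\{-\mu_k'\}$, where $(\mu_k)_{k\in\Z}$
and $(\mu_k')_{k\in\Z}$ are two chains.

Linnik proved that every regularized law in $I_0$ belongs to $\LL$. The
converse is true when the tails of $\nu$ are light enough, but not in
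general. The necessary and sufficient conditions known to us all require
an analytic characteristic function (see Section 2).

We say that $\nu$ satisfies the {\it gap condition}, if for every $s>0$
\begin{equation}\label{gap}
\liminf_{x\to\infty}\ \frac1x\int_{[1,x)} e^{su}\,d\nu(u) = 0, \qquad
\liminf_{x\to\infty}\ \frac1x\int_{(-x,-1]} e^{s|u|}\,d\nu(u) = 0.
\end{equation}
Our main result solves the problem for symmetric laws.

\stm{Theorem 1.1}{Let $P$ be a symmetric distribution which is either
regularized or lattice. Then $P$ belongs to $I_0$, if and only if $P$
belongs to $\LL$ and its L\'evy measure satisfies the gap condition.}

The condition \eqref{gap} holds when the characteristic function is
entire, but it also allows arbitrarily heavy tails. For example, if
$\nu(\{\mu_k\}) \ge e^{-C\mu_k}$ for all large $k$, its first half says
exactly that
$$
\limsup_{k\to\infty}\ \frac{\log \mu_{k+1}}{\mu_k} = \infty.
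$$
The same proof works when symmetry is replaced with one exponential
moment. This covers, in particular, all L\'evy measures on a half-axis.

\stm{Theorem 1.2}{The same criterion is valid for regularized
distributions such that $\int e^{\beta x}\,dP(x)<\infty$ for some
$\beta\ne 0$.}

Unlike Theorem 1.1, this statement concerns essentially analytic
characteristic functions, and it overlaps with work of Chistyakov [C2].

In both theorems the gap condition has an intrinsic meaning. For
$P\in\LL$ it is equivalent to the absence of components supported on two
points. If $P$ is regularized and has density $p$, it is also equivalent
to the score function $p'/p$ being unbounded both from above and from
below.

One might expect \eqref{gap} to be the answer for all regularized laws.
This is false, for an arithmetic reason. Put $a_1=4$, $b_j=a_j^2$,
$a_{j+1}=4^{b_j}$. For $\alpha>0$, let $P_\alpha$ be the law \eqref{LK}
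with $\gamma=0$, $\sigma=1$ and
$$
\nu_\alpha = \sum_{j\ge1}\ \sum_{k=a_j}^{b_j} \frac{1}{k^2}\,
\big(\delta_{2^k} + \delta_{-\alpha 2^k}\big).
$$
All these laws belong to $\LL$ and satisfy \eqref{gap}, and $P_1$ is
symmetric.

\stm{Theorem 1.3}{If $\alpha$ is rational, then $P_\alpha\in I_0$. If
$\alpha$ is irrational and is not a Liouville number, then
$P_\alpha\notin I_0$.}

Thus, no condition which is insensitive to a dilation of the negative
jumps can describe the regularized laws in $I_0$. For non-symmetric laws
without exponential moments we obtain a necessary condition and a
sufficient condition, but not a full description.

Section 2 reviews the earlier results and states these two general
conditions. The necessary one is proved in Section 3. In Section 4 we
replace a decomposition of $P$ with an approximate decomposition into
bounded summands. Section 5 contains the main analytic estimate, which is
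applied in Sections 6-7 to prove the sufficient condition. Theorems
1.1-1.2 are derived in Section 8, and Theorem 1.3 in Section 9. Two
auxiliary statements are placed in the appendices.


\section{{\bf Linnik-type theorems}}

The only result from the arithmetic of probability laws which we use
without proof is the following one ([L], [L-O, Chapter IV]).

\stm{Theorem 2.1 (Linnik)}{If the law \eqref{LK} has $\sigma>0$ and
belongs to $I_0$, then it belongs to $\LL$.}

Linnik also proved the converse when $\nu$ has bounded support or very
rapidly decreasing tails. Ostrovskii relaxed this assumption to
$\nu\{|u|>y\}=O(e^{-cy^2})$, cf. [L-O, Chapter V], while Goldberg and
Ostrovskii [G-O] found laws in $\LL$ which are not in $I_0$. For lattice
laws, Fryntov and Chistyakov [F-C] obtained necessary and sufficient
conditions under the assumption $\nu\{|u|>y\}=O(e^{-cy\log y})$. Their
work continues that of L\'evy [Le] on finite spectra.

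Linnik's conjecture that all laws in $\LL$ with entire characteristic
functions belong to $I_0$ was proved by Chistyakov [C2]. We have not been
able to consult the full text of that work. It may contain Theorem 1.2 in
part or in whole, so we claim no priority for that theorem. Sufficient
conditions for laws with non-analytic characteristic functions were given
in [C1]. To our knowledge, Theorems 1.1 and 1.3 are new.

The next two statements require neither symmetry nor moments, and they
allow $\sigma=0$.

\stm{Theorem 2.2}{Let $P\in\LL$. If the gap condition fails, then
$P*\delta_a\le CP$ for some $a\ne0$ and $C<\infty$, and $P$ has a
two-point component. In particular, $P\notin I_0$.}

We say that $\nu$ satisfies {\it condition $(C)$}, if there is $\theta>0$
with the following property: for every $s>0$, along some sequence
$M\to\infty$,
\begin{equation}\label{C}
\int_{\{1\le|u|<M\}} \big(e^{su}+e^{-\theta u}\big)\,d\nu(u) = o(M),
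\qquad
\nu\big(\{|u|\ge M\}\setminus M\Z\big) \le e^{-\theta M}.
\end{equation}

\stm{Theorem 2.3}{Let $P\in\LL$. If both $\nu$ and its reflection about
the origin satisfy condition $(C)$, then $P\in I_0$.}

The proof starts from the classical ridge inequality. In the case of
entire characteristic functions, it bounds $f(t)-\Re f(t+iy)$, where
$f(z)=\log\E\,e^{zX}$ corresponds to a component, by
\begin{equation}\label{Psi}
\Psi(t,y) = \frac{\sigma^2y^2}{2} + \int e^{tu}\,(1-\cos uy)\,d\nu(u).
\end{equation}
If $y$ belongs to $\Lambda_k = (2\pi/\mu_k)\,\Z$, the jumps $u\ge\mu_k$ do
not contribute to this integral. This observation, and its use together
with Phragm\'en-Lindel\"of arguments, are due to Linnik and Ostrovskii.

In our setting $f$ is defined on the imaginary axis only. We will show
that, for $y\in\bigcup_k\Lambda_k$, the second differences
$$
\Delta_y f(z) = f(z) - \frac12\,\big(f(z+iy)+f(z-iy)\big)
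$$
nevertheless extend analytically to the right half-plane. Note that
$\Lambda_k\subset\Lambda_{k+1}$, and that $\Delta_y g(t)=g(t)-\Re g(t+iy)$
for real $t$, whenever $g$ is analytic and real on the real axis.


\section{{\bf Two-point components}}

We begin with a simple source of components which are not infinitely
divisible.

\stm{Lemma 3.1}{If $P*\delta_a\le CP$ for some $a\ne0$, then $P$ has a
two-point component.}

\prf Put $\ep=1/(2C)$ and $Q=\sum_{l\ge0}(-\ep)^l\,P*\delta_{la}$. Since
$\ep^l\,P*\delta_{la}\le 2^{-l}P$, the series converges in total variation
and $Q\ge0$. Moreover, $Q*(\delta_0+\ep\delta_a)=P$. It remains to
normalize the two factors. \qed

\vskip2mm
For a regularized law with density $p$, the function
$\log p(x)+x^2/2\sigma^2$ is convex. Hence, for all $x,u\in\R$,
\begin{equation}\label{convex}
\log\frac{p(x-u)}{p(x)} \ \ge\ -u\,\frac{p'(x)}{p(x)}
- \frac{u^2}{2\sigma^2}.
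\end{equation}
It follows that the hypothesis of Lemma 3.1 holds with some $a>0$, if and
only if $p'/p$ is bounded from below. Similarly, it holds with some $a<0$,
if and only if $p'/p$ is bounded from above.

The next lemma shows that a steep decay over one Poisson step extends to
many steps.

\stm{Lemma 3.2}{Let $S=S'+uN$, where $N$ is independent of $S'$ and has a
Poisson law with mean $\lambda$. Suppose that $S'$ has a bounded
continuous density, or is discrete, and let $p$ be the density,
respectively the mass function, of $S$. Let $p(x)>0$ and
$\rho=p(x-u)/p(x)$. If $l\ge1$ is an integer and $\lambda\rho\ge2l$, then
$$
p(x-lu) \ge (\rho/2)^l\,p(x).
$$}

\prf Let $p_0$ be the density or the mass function of $S'$. The weights
$\pi_n=\P\{N=n\}\,p_0(x-nu)/p(x)$ form a probability distribution with
factorial moments
$$
\sum_n n(n-1)\cdots(n-l+1)\,\pi_n = \lambda^l\,\frac{p(x-lu)}{p(x)}.
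$$
In particular, its mean is $\lambda\rho$. We have
$n(n-1)\cdots(n-l+1)\ge(n-l)_+^l$. So, by Jensen's inequality, the
left-hand side is at least $(\lambda\rho-l)^l\ge(\lambda\rho/2)^l$. \qed

\vskip4mm
\noindent{\bf Proof of Theorem 2.2.} After a reflection, we may assume
that the first relation in \eqref{gap} fails for some $s$. Then $\nu$ has
infinitely many atoms $u_0<u_1<\dots$ in $[1,\infty)$. They form a chain,
and their masses $\lambda_k$ satisfy, with some $c>0$,
$$
\sum_{i\le k}\lambda_i\,e^{su_i} \ge c\,u_{k+1}, \qquad k\ge0.
$$
Choose $s_1>s$ such that $2\sum_i e^{-(s_1-s)u_i}<c$. Then, for every
$k$, there is $i\le k$ with
\begin{equation}\label{goodi}
\lambda_i\,e^{s_1u_i} \ge 2u_{k+1}.
\end{equation}

Let $p$ be the mass function of $W=\sum_k u_kN_k$, where the $N_k$ are
independent Poisson variables with means $\lambda_k$. It is positive
exactly on $\{0,u_0,2u_0,\dots\}$. Fix $x$ in this set and put
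$$
\rho_k=\frac{p(x-u_k)}{p(x)}, \qquad t_k=s_1+\sum_{j\ge k}\frac1{u_j}.
$$
Suppose that $\rho_i\ge e^{t_iu_i}$ for all $i\le k$. Take $i$ from
\eqref{goodi} and $l=u_{k+1}/u_i\le u_{k+1}$. Then
$\lambda_i\rho_i\ge2l$, and Lemma 3.2 gives
$$
\rho_{k+1} \ge (\rho_i/2)^l \ge e^{(t_iu_i-1)\,l}
= e^{t_{i+1}u_{k+1}} \ge e^{t_{k+1}u_{k+1}}.
$$
Thus, $\rho_0\ge e^{t_0u_0}$ would imply that all $\rho_k$ are positive,
whereas $\rho_k=0$ for $u_k>x$. Therefore
$p(x-u_0)\le e^{t_0u_0}p(x)$ for all $x$. The law of $W$ is a component
of $P$, so $P*\delta_{u_0}\le e^{t_0u_0}P$. Now apply Lemma 3.1. \qed


\section{{\bf Folding and truncation}}

In Sections 4, 6 and 7, $X$ and $Y$ are independent, the sum $S=X+Y$ has
the law \eqref{LK}, and $\nu$ satisfies condition $(C)$. The
characteristic function of $X$ does not vanish. Let
$f(i\xi)=\log\E\,e^{i\xi X}$ be its continuous logarithm with $f(0)=0$.
Note that
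\begin{equation}\label{Ref}
|\Re f(i\xi)| \le \Psi(0,\xi) \le C\,(1+\xi^2).
\end{equation}

Following Sapogov [S] (cf. also [B-C-G1, Section 3]), we pass to bounded
summands. For heavy tails, truncation alone is much too inaccurate. We
therefore first reduce the summands modulo $M$, which removes the large
jumps of $S$ at almost no cost.

\stm{Proposition 4.1}{Let $s\ge\max(1,\theta)$, $H=e^s$, and
$\Pi=\{0\le\Re z\le s,\ |\Im z|\le H\}$. Along some sequence
$M\to\infty$, there are functions $f_M$, analytic in a neighborhood of
$\Pi$ and real on the real axis, such that $f_M\to f$ uniformly on
$[-iH,iH]$, and, uniformly over $t+iy\in\Pi$,
\begin{equation}\label{ridge}
0 \le f_M(t)-\Re f_M(t+iy) \le \Psi(t,y)+o(1).
\end{equation}}

\prf Let $M$ run over a sequence for which \eqref{C} holds with $4s$ in
place of $s$. In distribution, $S=T+V$, where $T$ has the law \eqref{LK}
with $\nu$ restricted to $(-M,M)$, and $V$ is an independent compound
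Poisson variable which collects the remaining jumps. By \eqref{C},
$\P\{V\notin M\Z\}\le e^{-\theta M}$, and the entire function
$\psi_M(z)=\log\E\,e^{zT}$ satisfies
\begin{equation}\label{psiM}
|\psi_M(z)|=o(M) \quad \text{uniformly for} \quad
-\theta\le\Re z\le4s, \ \ |\Im z|\le H.
\end{equation}
Hence, for $r\ge0$,
\begin{equation}\label{cher}
\P\{T\ge r\}\le e^{-4sr+o(M)}, \qquad
\P\{T\le-r\}\le e^{-\theta r+o(M)}.
\end{equation}

Write $\langle x\rangle$ for the representative of $x$ modulo $M$ in
$(-M/2,M/2]$. Fix $R$ such that the events $\{|X|\le R\}$ and
$\{|Y|\le R\}$ have probability at least $1/2$. For large $M$,
$$
\frac12\,\P\Big\{|\langle X\rangle|\ge\frac M4\Big\} \le
\P\Big\{|\langle S\rangle|\ge\frac M5\Big\} \le
e^{-\theta M}+\P\Big\{|T|\ge\frac M5\Big\} \le e^{-\theta M/5+o(M)},
$$
and similarly for $Y$. If $|\langle X\rangle|$ and $|\langle Y\rangle|$
are less than $M/4$, then
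$\langle X\rangle+\langle Y\rangle=\langle S\rangle$. Also,
$\langle T+V\rangle=T$ when $V\in M\Z$ and $|T|<M/2$. Put
$x=\theta M/(24s)$. We conclude that, for large $M$, the total variation
distance between the laws of $\langle X\rangle+\langle Y\rangle$ and $T$
is at most $e^{-\theta M/6}=e^{-4sx}$. Together with \eqref{cher}, this
gives
$$
\P\{\langle X\rangle>x\} \le
2\,\P\{\langle X\rangle+\langle Y\rangle>x-R\} \le e^{-4sx+o(M)},
$$
and the same for $Y$.

Now introduce the entire function
$L_X(z)=\E\,e^{z\langle X\rangle}1_{\{\langle X\rangle\le x\}}$, and define
$L_Y$ similarly. For $z\in\Pi$, the function
$w\mapsto e^{zw}1_{\{w\le2x\}}$ is bounded by $e^{2sx}$. So, by the last
two estimates,
$$
\big|L_X(z)L_Y(z)-\E\,e^{zT}1_{\{T\le2x\}}\big| \le e^{-2sx+o(M)}.
$$
In addition,
$\E\,e^{sT}1_{\{T>2x\}}\le e^{-6sx}\,\E\,e^{4sT}=e^{-6sx+o(M)}$. Since
$2sx=\theta M/12$, while $|e^{\psi_M}|\ge e^{-o(M)}$ by \eqref{psiM}, we
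arrive at
$$
L_X(z)L_Y(z)=e^{\psi_M(z)}\,(1+o(1)) \quad \text{uniformly on } \Pi.
$$

In particular, $L_X$ has no zeros in $\Pi$. Let $f_M=\log L_X$ be the
branch which is real on the real axis. We have $|L_X(t+iy)|\le L_X(t)$,
$|L_Y(t+iy)|\le L_Y(t)$, and $\psi_M(t)-\Re\psi_M(t+iy)\le\Psi(t,y)$.
These relations yield \eqref{ridge}. Finally,
$\P\{\langle X\rangle=X\le x\}\to1$, so $L_X(i\xi)\to\E\,e^{i\xi X}$
uniformly in $\xi$. This implies the convergence of $f_M$. \qed


\section{{\bf Second differences along a chain}}

We now show that bounds like \eqref{ridge}, which concern real $t$ only,
control the second differences at complex points. The essential feature is
that the conclusion does not depend on the size of the function.

\stm{Proposition 5.1}{There is an absolute constant $m_*$ with the
following property. Let $(m_j)_{j\ge0}$ be a chain with $m_0\ge m_*$, and
let $s\ge1$, $H=e^s$. Let $g$ be analytic in the rectangle $|\Re z|<s$,
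$|\Im z|<H$, real on the real axis, and with a bounded real part. Suppose
that, for every $j\ge1$,
\begin{equation}\label{hyp}
|g(t)-\Re g(t+iy)| \le e^{2m_{j-1}s}, \qquad
|t|<s, \ \ |y|<H, \ \ y\in\frac{2\pi}{m_j}\,\Z.
\end{equation}
Then $|\Delta_yg(z)|\le e^{3m_0s}$, whenever $y\in(2\pi/m_1)\,\Z$,
$|\Re z|\le s/2$ and $|\Im z|+|y|\le H/2$.}

\prf We use the standard fact that $|h'(z)|\le2A/r$, if $h$ is analytic
and $|\Re h|\le A$ in the disc of radius $r$ about $z$. Put
$$
B_j=e^{2m_{j-1}s}, \qquad \delta_j=s\,m_j^{-1/4}, \qquad
r_j=4\sum_{l\ge j}\delta_l,
$$
$$
D_j(r)=\Big\{(z,y):\ y\in\frac{2\pi}{m_j}\,\Z, \ \ |\Re z|\le s-r, \ \
|\Im z|+|y|\le H-r\Big\}.
$$
If $m_*$ is large, then $r_1\le s/4$. We prove by descending induction on
$j\ge1$ that
\begin{equation}\label{ind}
|\Re\Delta_yg(z)|\le3B_j \qquad \text{on } D_j(r_j).
\end{equation}
This is true for all large $j$, since $\Re g$ is bounded. Assume it for
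$j+1$, and write
$$
m=m_j, \quad \omega=2\pi/m, \quad \delta=\delta_j, \quad B=B_j, \quad
r=r_{j+1}, \quad A=3e^{2ms}.
$$
Then $4\omega\le\delta$. Since $D_j(r)\subset D_{j+1}(r)$, we know that
$|\Re\Delta_yg|\le A$ on $D_j(r)$.

\vskip2mm
{\it Step 1: a thin strip around the real axis.} Let $t$ be real and
$(t,y)\in D_j(r+2\delta)$. The function $\Delta_yg$ is real at $t$, and
its real part is bounded by $A$ in the disc $|z-t|\le2\delta$. Hence
$|\Delta_yg|\le3A\le e^{3ms}$ in the disc $|z-t|\le\delta$. On the real
diameter, $|\Delta_yg|\le B$ by \eqref{hyp}. In each of the two
half-discs, the harmonic measure of the semicircle at the point $t+i\eta$
is $\frac4\pi\arctan(|\eta|/\delta)\le2|\eta|/\delta$. By the
two-constants theorem, for $|\eta|\le2\omega$,
\begin{equation}\label{thin}
|\Delta_yg(t+i\eta)| \le B\,e^{3ms\cdot4\omega/\delta}
\le B\,e^{76\,m^{1/4}} =: B'.
\end{equation}

\vskip2mm
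{\it Step 2: a rough bound away from the real axis.} Let
$(z,y)\in D_j(r+3\delta)$, where we may assume $y\ge0$. Write
$z=z_0+in\omega$ with $0\le\Im z_0<\omega$, and $y=l\omega$. For
$K=|n|+l$ we have $(K+3)\,\omega\le H-r-2\delta$. Put
$$
G(k)=g(z_0+ik\omega), \qquad d(k)=G(k+1)-2G(k)+G(k-1).
$$
By \eqref{thin}, for $p=0,1$ and $|k|\le K+3$,
$$
|G(p+k)+G(p-k)-2G(p)| = 2\,|\Delta_{k\omega}\,g(z_0+ip\omega)| \le 2B'.
$$
In particular, $|d(0)|,|d(1)|\le2B'$. Taking second differences in $k$,
we get $|d(p+k)+d(p-k)|\le8B'$ for $|k|\le K+2$. Since
$$
d(k+2)-d(k)=\big(d(k+2)+d(-k)\big)-\big(d(k)+d(-k)\big),
$$
it follows that $|d(k+2)-d(k)|\le16B'$ for $|k|\le K+1$. Hence
$|d(k)|\le10\,(K+1)B'$ for $|k|\le K$. Now,
$$
-2\Delta_yg(z)=G(n+l)+G(n-l)-2G(n)=\sum_{|k|<l}(l-|k|)\,d(n+k),
$$
and therefore
\begin{equation}\label{rough}
|\Delta_yg(z)|\le5\,(K+1)^3B'\le(Hm)^3B'=:A' \qquad
\text{on } D_j(r+3\delta).
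\end{equation}

\vskip2mm
{\it Step 3: removing the loss.} Let $(z,y)\in D_j(r+4\delta)=D_j(r_j)$,
with $n$ as above. Consider the rectangle
$$
|\Re\zeta-\Re z|\le\delta, \qquad n\omega\le\Im\zeta\le(n+1)\,\omega.
$$
The bound \eqref{rough} holds at all its points. On its horizontal sides,
$\Im\zeta$ and $\Im\zeta\pm y$ are multiples of $\omega$, so
$|\Re\Delta_yg(\zeta)|\le2B$ by \eqref{hyp}. The harmonic function
$$
2A'\,\cos\Big(\frac m4\,\big(\Im\zeta-(n+\tfrac12)\,\omega\big)\Big)\,
\frac{\cosh\big(\frac m4\,(\Re\zeta-\Re z)\big)}{\cosh(m\delta/4)}
$$
is positive in the rectangle and is at least $A'$ on its vertical sides.
By the maximum principle,
$$
|\Re\Delta_yg(z)| \le 2B+4A'e^{-m\delta/4} =
2B+4B\exp\Big\{3s+3\log m+76\,m^{1/4}-\frac s4\,m^{3/4}\Big\}.
$$
If $m_*$ is large enough, this does not exceed $3B$ for any $s\ge1$.
Thus, \eqref{ind} is proved.

\vskip2mm
For $j=1$ it gives $|(\Delta_yg)'|\le24B_1$ on $D_1(s/2)$. Integrating
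along the vertical segment from $\Re z$ to $z$, we obtain
$|\Delta_yg(z)|\le25HB_1\le e^{3m_0s}$ on that set. It remains to note
that $H-s/2\ge H/2$. \qed


\section{{\bf Analytic continuation of the second differences}}

From now on, $P\in\LL$, and $\Lambda_k=(2\pi/\mu_k)\,\Z$. If $w$ is a
tempered distribution whose support is bounded from above, we write
$\widehat w(z)=\langle w,e^{zu}\rangle$, $\Re z>0$, for its Laplace
transform. Fourier transforms are taken with the kernel $e^{i\xi u}$.

\stm{Proposition 6.1}{The function $\xi\mapsto f(i\xi)$ is the Fourier
transform of a real tempered distribution $q$. For every
$y\in\bigcup_k\Lambda_k$, the support of $w_y=(1-\cos uy)\,q$ is bounded
from above, and
\begin{equation}\label{main}
0\le\widehat w_y(t)\le\Psi(t,y), \qquad t>0.
\end{equation}}

\prf Fix $y$. Choose $k$ so large that $y\in\Lambda_{k+1}$, and put
$m_j=\mu_{k+j}$. We may assume that $m_0$ exceeds $m_*$ and any given
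constant depending on $P$. Let $s\ge\max(1,\theta)$ satisfy
$H=e^s\ge4|y|$, and take the functions $f_M$ from Proposition 4.1.

These functions are only under control to the right of the imaginary axis.
In order to reflect them, introduce the Schwarz integrals
$$
F_M(z)=\frac1\pi\int_{-H}^H\frac{\Re f_M(i\eta)}{z-i\eta}\,d\eta, \qquad
\Re z>0,
$$
and define $F$ in the same way with $f$ in place of $f_M$. They are real
on the real axis and belong to the Hardy space ${\mathcal H}^2$ of the
right half-plane. Moreover, $F_M\to F$ in ${\mathcal H}^2$. By
\eqref{Ref}, for large $M$,
$$
|\Re F_M|\le CH^2, \qquad \|F\|_{{\mathcal H}^2}^2\le CH^5,
$$
where $C$ depends on $P$ only.

The real part of $g_M=f_M-F_M$ vanishes on $(-iH,iH)$. Hence $g_M$ extends
analytically to the rectangle $|\Re z|<s$, $|\Im z|<H$, and
$\Re g_M(-t+i\eta)=-\Re g_M(t+i\eta)$. If $0\le t\le s$, $|\eta|\le H$ and
$\eta\in(2\pi/m_j)\,\Z$, only the jumps $u\le m_{j-1}$ contribute to
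\eqref{Psi}, and
$$
\Psi(t,\eta)\le C\,\big(e^{3s}+e^{m_{j-1}s}\big).
$$
So, by \eqref{ridge}, $g_M$ satisfies \eqref{hyp} when $m_0$ and $M$ are
large. The lower bound required of $m_0$ does not depend on $s$.
Proposition 5.1 yields
$$
|\Delta_yg_M|\le e^{3m_0s} \qquad \text{in} \quad
\Pi'=\{|\Re z|<s/2,\ |\Im z|<H/4\}.
$$

By Montel's theorem, along a subsequence $\Delta_yg_M$ converges locally
uniformly in $\Pi'$ to a function $G$ with the same bound. Then
$\Delta_yf_M\to h:=G+\Delta_yF$ in the right half of $\Pi'$. Passing to
the limit on the imaginary axis, we also get $\Delta_yf=G+\Delta_yF$
almost everywhere on $(-iH/4,iH/4)$. Consequently,
$h(t+i\xi)\to\Delta_yf(i\xi)$ in $L^2(-H/4,H/4)$ as $t\downarrow0$.

An analytic function with zero $L^2$ boundary values on a segment
vanishes identically. Hence the functions $h$ obtained for different $s$
agree, and they define an analytic function in the half-plane $\Re z>0$.
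By \eqref{ridge},
$$
0\le h(t)\le\Psi(t,y), \qquad t>0.
$$
Given $t>0$ and $R\ge1$, use $s=2t+\log(4R)+s_0$, where $s_0$ depends on
$y$ and $\theta$ only. The bounds on $G$ and $F$ give
\begin{equation}\label{L2}
\int_{-R}^R|h(t+i\xi)|^2\,d\xi \le Ce^{7m_0s} \le
C'\,\big(Re^{2t}\big)^{7m_0},
\end{equation}
with $C'$ independent of $t$ and $R$. Therefore
$e^{-Nz}(1+z)^{-N}h(z)\in{\mathcal H}^2$ for any integer $N\ge7m_0$. By
the Paley-Wiener theorem, $h=\widehat w$ for a tempered distribution $w$
supported on $(-\infty,N]$, whose Fourier transform is $\Delta_yf(i\xi)$.

Finally, take any $y>0$ as above and let $t\downarrow0$ in \eqref{L2}.
The identity
$$
f(i\xi+iy)-2f(i\xi)+f(i\xi-iy)=-2\Delta_yf(i\xi)
$$
shows that the $L^2$ norms of $f(i\xi)$ over the intervals $[ny,(n+1)y]$
grow at most polynomially in $|n|$. So $f(i\xi)$ is the Fourier transform
of a tempered distribution $q$, which is real because
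$f(-i\xi)=\overline{f(i\xi)}$. Then $\Delta_yf(i\xi)$ is the Fourier
transform of $(1-\cos uy)\,q$, that is, $w=w_y$. \qed


\section{{\bf Proof of Theorem 2.3}}

We identify $q$ first on the positive half-axis. Put
$\lambda_k=\nu(\{\mu_k\})$.

For $y=2\pi/\mu_k$ we have $\Psi(t,y)=O(e^{\mu_{k-1}t})$ as $t\to\infty$.
By \eqref{main} and Proposition A.1,
$$
\big(1-\cos(2\pi u/\mu_k)\big)\,q=0 \qquad \text{on } (\mu_{k-1},\infty).
$$
The first factor is positive on $(\mu_{k-1},\mu_k)$ and has a double zero
at $\mu_k$. Since $k\in\Z$ is arbitrary, on $(0,\infty)$ we have
$$
q=\sum_k\big(\alpha_k\,\delta_{\mu_k}-\beta_k\,\delta'_{\mu_k}\big)
$$
with real coefficients $\alpha_k,\beta_k$.

Next, take $y=2\pi/\mu_{k+1}$, so that $c=1-\cos\mu_ky>0$. Apart from its
part at $\mu_k$, the distribution $w_y$ is supported on
$(-\infty,\mu_{k-1}]$. Hence, as $t\to\infty$,
\begin{align*}
\widehat w_y(t) &= \big(c\,(\alpha_k+\beta_kt)+\beta_k\,y\sin\mu_ky\big)\,
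e^{\mu_kt}+o(e^{\mu_kt}),\\
\Psi(t,y) &= c\,\lambda_k\,e^{\mu_kt}+o(e^{\mu_kt}).
\end{align*}
By \eqref{main}, $\beta_k=0$ and $0\le\alpha_k\le\lambda_k$.

The same argument applies to $-X$ and $-Y$, since the reflection of $\nu$
also satisfies $(C)$. Thus, outside the origin, $q$ coincides with a
measure $\nu_1$ such that $0\le\nu_1\le\nu$. A distribution supported at
the origin has a polynomial Fourier transform. So, on the imaginary axis,
$$
f(z)=Q(z)+\int\big(e^{zu}-1-zu\,1_{\{|u|\le1\}}\big)\,d\nu_1(u),
$$
where $Q$ is a polynomial with real coefficients and $Q(0)=0$.

It remains to determine $Q$. For $y\in\Lambda_0$ and $t>0$,
$$
\widehat w_y(t)=Q(t)-\Re Q(t+iy)+\int e^{tu}\,(1-\cos uy)\,d\nu_1(u).
$$
Fix $t$ and let $y\to\infty$ within $\Lambda_0$. Only the jumps $u<\mu_0$
contribute to this integral and to the one in \eqref{Psi}, so both are
$o(y^2)$ by dominated convergence. Therefore \eqref{main} gives
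$$
o(y^2)\ \le\ \frac{Q''(t)}{2}\,y^2-\frac{Q^{(4)}(t)}{24}\,y^4+\dots\ \le\
\frac{\sigma^2}{2}\,y^2+o(y^2).
$$
The terms of order higher than $y^2$ must vanish, and
$0\le Q''(t)\le\sigma^2$ for all $t>0$. Hence $Q''$ is a non-negative
constant. This means that $f$ has the form \eqref{LK}, so $X$ is
infinitely divisible. \qed


\section{{\bf Proof of Theorems 1.1 and 1.2}}

{\it Necessity.} If the law of $X_\sigma$ belongs to $I_0$, then $X$ is
infinitely divisible, and Theorem 2.1 shows that this law belongs to
$\LL$. For symmetric lattice laws in $I_0$, the same conclusion is given
by Proposition A.2. In both cases the gap condition follows from
Theorem 2.2.

\vskip2mm
{\it Sufficiency for symmetric laws.} Let $P\in\LL$ be symmetric and
satisfy \eqref{gap}. Then $\nu$ is symmetric, and we may take
$\mu_k'=\mu_k$. Given $s\ge1$, choose $x\to\infty$ along which
$\int_{[1,x)}e^{su}\,d\nu=o(x)$. Let $M$ be the smallest $\mu_k\ge x$.
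Since $\nu([x,M))=0$,
$$
\int_{\{1\le|u|<M\}}e^{s|u|}\,d\nu(u)=o(M).
$$
Moreover, all atoms of $\nu$ with $|u|\ge M$ are multiples of $M$. So
condition $(C)$ holds with $\theta=1$, and Theorem 2.3 applies.

\vskip2mm
{\it Sufficiency under an exponential moment.} Let $P\in\LL$ satisfy
\eqref{gap}, and let $\int e^{\beta x}\,dP<\infty$. Multiplication by
$e^{\beta x/2}$, followed by normalization, preserves convolutions. Both
this operation and its inverse preserve infinite divisibility, and $\nu$
is replaced with $e^{\beta u/2}\nu$ (cf. [Sa, \S25, \S33]). The class
$\LL$ and the condition \eqref{gap} are not affected. We may therefore
assume that
$$
\int_{\{|u|\ge1\}}e^{2\theta|u|}\,d\nu(u)<\infty, \qquad \theta=|\beta|/4.
$$
Then $\nu\{|u|\ge M\}\le e^{-\theta M}$ for large $M$, and the integral in
\eqref{C} is equal to $\int_{[1,M)}e^{su}\,d\nu+O(1)$. Hence $(C)$ follows
from \eqref{gap}, both for $\nu$ and for its reflection. Again,
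Theorem 2.3 applies. \qed

\vskip2mm
This also justifies the reformulations mentioned in the Introduction. For
$P\in\LL$ as in Theorem 1.1 or 1.2, each of the following properties
implies the next one, and the last implies the first:

\vskip2mm
$a)$ $P\in I_0$;

$b)$ $P$ has no two-point component;

$c)$ there are no $a\ne0$ and $C$ with $P*\delta_a\le CP$;

$d)$ the gap condition holds.

\vskip2mm\noindent
For regularized laws, by \eqref{convex}, $c)$ means that $p'/p$ is
unbounded in both directions.


\section{{\bf Proof of Theorem 1.3}}

First let $\alpha$ be rational, with denominator $n$, and take
$M=2^{a_{j+1}}/n$. The atoms of $\nu_\alpha$ with indices $k\ge a_{j+1}$
are multiples of $M$. For every $s$, the remaining atoms contribute to
$\int e^{s|u|}\,d\nu_\alpha$ at most
$$
C\exp\big\{s\,(1+\alpha)\,2^{b_j}\big\}=o(M),
$$
because $a_{j+1}=4^{b_j}$. So $P_\alpha\in I_0$ by Theorem 2.3.

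Now let $\alpha$ be irrational and not a Liouville number. In this case
large jumps of opposite signs can cancel and fill the gaps.

\stm{Lemma 9.1}{There is an integer $\tau\ge1$ such that, for all large
integers $a$, every interval $J\subset[-2^{a+1},2^{a+1}]$ of length $1$
contains a point $2^a(n-\alpha n')$ with integers $0\le n,n'<2^{\tau a}$.}

\prf The denominators $d_i$ of the convergents of $\alpha$ satisfy
$d_{i+1}\le d_i^{\,\kappa}$ for some $\kappa$ and all large $i$. So one of
them, say $d$, lies between $2^{a+2}$ and $2^{\kappa(a+2)}$. Fix an
integer $n_0\ge2/\alpha$. Modulo 1, the points $-\alpha n'$ with
$n_0<n'\le n_0+d$ lie within $1/d$ of the $d$ distinct points of a grid
with step $1/d$. The interval $2^{-a}J\subset[-2,2]$ has length at least
$4/d$. Hence it contains a point $n-\alpha n'$ with such $n'$ and an
integer $n$. Necessarily, $0\le n\le\alpha\,(n_0+d)+2$. \qed

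\vskip2mm
Let $p$ be the density of $P_\alpha$. We will show that $p'/p$ is bounded
from below. By Section 3, this implies $P_\alpha\notin I_0$. Since
$\sigma=1$, there is $c>0$ such that
\begin{equation}\label{apriori}
c\,e^{-x^2}\le p(x)\le1, \qquad x\in\R.
\end{equation}
Call a point $x$ {\it steep at stage $j$}, if $p(x-u)\ge4b_j^2\,p(x)$ for
some $u\in\{2^k,-\alpha2^k\}$ with $a_j\le k\le b_j/2$.

Suppose that $x$ is such a point, and put $\rho_i=p(x-2^iu)/p(x)$. For
$0\le i<b_j-k$, the atom $2^iu$ has mass at least $b_j^{-2}$. So Lemma 3.2
with $l=2$ applies successively and gives
$\rho_{i+1}/4\ge(\rho_i/4)^2$. For $v=2^{b_j-k}u$ we obtain
\begin{equation}\label{steep}
\frac{p(x-v)}{p(x)}\ge4\exp\big\{2^{b_j/2}\big\}.
\end{equation}

Let $j\ge j_0$, where $j_0=j_0(\alpha)$ is large, and put $a=a_{j+1}$. By
\eqref{steep}, Lemma 3.2 applies to the atom $v$ with $l=a^2=16^{b_j}$,
and it yields
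$$
p(x-lv)\ge e^{2a^2}p(x), \qquad |lv|\le2^a.
$$
Now use \eqref{convex} at the point $x-lv$. Depending on the sign of
$p'(x-lv)$, on one of the two intervals $[lv-1,lv]$ and $[lv,lv+1]$ we
have
$$
p(x-w)\ge e^{-1/2}\,p(x-lv)\ge e^{a^2}p(x) \qquad \text{for all } w.
$$
By Lemma 9.1, we may choose $w=2^a(n-\alpha n')$ in that interval. The
binary expansions of $n$ and $n'$ represent $w$ as a sum $u_1+\dots+u_r$
of $r\le2\tau a$ atoms of $\nu_\alpha$, whose indices lie between $a$ and
$(\tau+1)\,a\le b_{j+1}/2$. Hence, for at least one of the points
$x'=x-u_1-\dots-u_{i-1}$,
$$
\frac{p(x'-u_i)}{p(x')}\ge e^{a^2/r}\ge e^{a/(2\tau)}\ge4a^4=4b_{j+1}^2.
$$
Thus, $x'$ is steep at stage $j+1$, and
$|x'-x|\le(1+\alpha)\,2^{(\tau+1)a_{j+1}}$.

If $p'/p$ were unbounded from below, then \eqref{convex} with
$u=2^{a_{j_0}}$ would provide a point which is steep at stage $j_0$. By
induction, for every $j\ge j_0$ there would be a point $x_j$, steep at
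stage $j$, with $|x_j|\le C\,2^{(\tau+1)a_j}$. But \eqref{apriori} and
\eqref{steep} give
$$
2^{a_j^2/2}=2^{b_j/2}\le x_j^2+\log(1/c),
$$
which is impossible for large $j$. \qed


\section{{\bf Appendix I: Supports and Laplace transforms}}

For completeness, we recall the following standard fact.

\stm{Proposition A.1}{Let $w$ be a tempered distribution supported on
$(-\infty,N]$. Then, for some $C$ and some integer $K\ge0$,
$$
|\widehat w(z)|\le C\,|z|^K\,e^{N\,\Re z}, \qquad \Re z\ge1.
$$
If $\widehat w(t)=O(e^{bt})$ as $t\to+\infty$, then $w$ is supported on
$(-\infty,b]$.}

\prf The first bound follows by applying $w$ to
$e^{zu}\chi(|z|(u-N))$, where $\chi$ is smooth, $\chi=1$ on
$(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. The function
$\Phi(z)=z^{-K}e^{-bz}\,\widehat w(z)$ is therefore of exponential type in
the half-plane $\Re z\ge1$. It is bounded on the line $\Re z=1$ and on the
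ray $[1,\infty)$. By the Phragm\'en-Lindel\"of theorem for the two
quadrants, $\Phi$ is bounded. So $\Phi(z)/z$ belongs to the Hardy space
${\mathcal H}^2$ of this half-plane, and the Paley-Wiener theorem gives
the assertion. \qed


\section{{\bf Appendix II: Symmetric lattice laws}}

Here we give the lattice substitute for Theorem 2.1. It is a statement
about finite parts of the spectrum, of the kind studied in [Le] and [F-C].

\stm{Proposition A.2}{Every symmetric lattice law in $I_0$ belongs to
$\LL$.}

\prf After scaling, $\nu$ is a symmetric measure on $\Z$. We need to show
that each positive atom divides all larger ones. Suppose that this fails
for some atom. Then the greatest common divisor $d$ of this atom and the
larger ones is smaller than all of them, and it is attained on a finite
subset. Dividing by $d$, we obtain a component of $P$ with L\'evy measure
$$
\nu_0=\sum_{a\in A}\lambda_a\,(\delta_a+\delta_{-a}),
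$$
where $A$ is a finite set of integers greater than 1 with greatest common
divisor 1. Put
$$
g(z)=\sum_{a\in A}2\lambda_a\cosh az-\ep\,e^z, \qquad
e^{g(z)}=\sum_{n\in\Z}c_n\,e^{nz}.
$$
We claim that all $c_n$ are positive for small $\ep>0$. If so, the law
with characteristic function $e^{g(i\xi)-g(0)}$ is a component of the
above compound Poisson law. It is not infinitely divisible, since its
L\'evy measure would have to be $\nu_0-\ep\delta_1$. This contradicts
$P\in I_0$.

Since 1 is an integer combination of the elements of $A$, we have
$1-\cos\xi\le C\sum_{a\in A}(1-\cos a\xi)$. Also, $e^t\le2\cosh at$.
Hence, for all sufficiently small $\ep\ge0$,
\begin{equation}\label{lat}
g(t)-\Re g(t+i\xi)\ge\sum_{a\in A}\lambda_a\,(1-\cos a\xi)\cosh at.
\end{equation}
In particular, $g''$ is bounded away from zero on $\R$. Define $t$ by
$g'(t)=n$. Then
$$
2\pi\,c_n\,e^{nt-g(t)}=\int_{-\pi}^{\pi}
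e^{g(t+i\xi)-g(t)-in\xi}\,d\xi.
$$
Let $b=\max A$ and $v=e^{b|t|}$. As $|n|\to\infty$, we have
$|t|\to\infty$, $g''(t)\asymp v$ and $|g'''(t+i\xi)|\le Cv$. By
\eqref{lat}, the modulus of the integrand is at most $e^{-cv\xi^2}$ for
$|\xi|\le\pi/b$, and at most $\exp\{-ce^{|t|}\}=o(v^{-1/2})$ elsewhere.
Substituting $\xi=\eta/\sqrt{g''(t)}$ and using dominated convergence, we
see that the integral is asymptotic to $\sqrt{2\pi/g''(t)}$, uniformly in
small $\ep$. So $c_n>0$ for $|n|>n_0$, where $n_0$ does not depend on
$\ep$. The remaining coefficients are positive for $\ep=0$, because
$A\cup(-A)$ generates $\Z$. By continuity, they are positive for small
$\ep$. \qed


\begin{thebibliography}{B-C-G2}
\small

\bibitem[B-C-G1]{BCG1}
Bobkov, S. G., Chistyakov, G. P., G\"otze, F. Regularized distributions
and entropic stability of Cramer's characterization of the normal law.
arXiv:1504.02961 (2015).

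\bibitem[B-C-G2]{BCG2}
Bobkov, S. G., Chistyakov, G. P., G\"otze, F. Stability of Cramer's
characterization of normal laws in information distances.
arXiv:1512.03571 (2015).

\bibitem[C1]{C1}
Chistyakov, G. P. On the conditions under which probability laws with
nonanalytic characteristic functions belong to class $I_0$. (Russian)
Dokl. Akad. Nauk SSSR 201 (1971), no. 2, 280--283.

\bibitem[C2]{C2}
Chistyakov, G. P. Factorization of probability distributions of Linnik's
class $\LL$. I. (Russian) Teor. Funktsii Funktsional. Anal. i Prilozhen.
47 (1987), 3--25, and its continuation. English translation of Part I:
doi:10.1007/BF01094715.

\bibitem[Cr]{Cr}
Cram\'er, H. \"Uber eine Eigenschaft der normalen Verteilungsfunktion.
Math. Z. 41 (1936), 405--414.

\bibitem[F-C]{FC}
Fryntov, A. E., Chistyakov, G. P. On the membership of lattice
probability distributions in the class $I_0$. Math. USSR-Izv. 11 (1977),
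no. 2, 441--452.

\bibitem[G-O]{GO}
Goldberg, A. A., Ostrovskii, I. V. An application of a theorem of
W. K. Hayman to a question in the theory of decompositions of probability
laws. (Russian) Ukrain. Mat. Zh. 19 (1967), no. 3, 104--106.

\bibitem[Le]{Le}
L\'evy, P. Sur les exponentielles de polyn\^omes et sur l'arithm\'etique
des produits de lois de Poisson. Ann. Sci. \'Ecole Norm. Sup. 54 (1937),
231--292.

\bibitem[L]{L}
Linnik, Yu. V. General theorems on the factorization of infinitely
divisible laws. I--III. Theory Probab. Appl. 3 (1958) and 4 (1959).

\bibitem[L-O]{LO}
Linnik, Yu. V., Ostrovskii, I. V. Decomposition of random variables and
vectors. Translations of Mathematical Monographs, Vol. 48. Amer. Math.
Soc., Providence, R. I., 1977.

\bibitem[O]{O}
Ostrovskii, I. V. Arithmetic of probability distributions. Theory Probab.
Appl. 31 (1987), no. 1, 1--24.

\bibitem[S]{S}
Sapogov, N. A. The stability problem for a theorem of Cram\'er. (Russian)
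Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 205--218.

\bibitem[Sa]{Sa}
Sato, K. L\'evy processes and infinitely divisible distributions.
Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
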